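\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\pf{\medskip\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title{\Large\bf Boundary decay for L\'evy processes without scaling or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a rotationally invariant L\'evy process in $\R^d$, $d\ge2$, with exponent $\psi$, and let $D$ be a bounded $C^{1,\rm Dini}$ open set with localization radius $R$. We prove that the mean exit time from $D$ is comparable to $[\psi(1/\delta_D(x))\psi(1/R)]^{-1/2}$, and we obtain the matching estimate for survival probabilities. Nothing else is assumed about $X$, and the constants do not depend on $X$. Bogdan, Grzywny and Ryznar proved such estimates in $C^{1,1}$ sets under a Harnack type hypothesis, and the general case was left open. Our result is a case of a theorem that needs no symmetry: if a L\'evy process does not concentrate near hyperplanes, then its survival probability in a smooth open set is given, up to constants, by Spitzer's formula. This also identifies the boundary decay rate for non-symmetric, non-homogeneous elliptic L\'evy operators of any order. The proof combines corrected test functions with the Wiener--Hopf factorization.
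\end{abstract}

\section{Introduction}

L\'evy processes are the basic models of random motion with jumps, and their generators are the basic non-local operators. Much of the potential theory of such a process in an open set $D$ rests on one piece of information: how fast the mean exit time $\E_x\tau_D$ decays as $x$ approaches $\partial D$. This function solves ${\cal L}u=-1$ in $D$ with $u=0$ outside, where ${\cal L}$ is the generator. An upper bound for it is therefore a boundary regularity estimate, and a lower bound is a Hopf lemma. The same rate appears in Green function and heat kernel estimates and in the boundary Harnack principle.

Write $\delta_D(x)$ for the distance from $x$ to $D^c$. For Brownian motion the rate is $\delta_D(x)$ in $C^{1,\rm Dini}$ sets \cite{W}, and the Dini condition cannot be dropped \cite{AN}. For the rotationally invariant $\alpha$-stable process it is $\delta_D(x)^{\alpha/2}$. Chen, Kim, Song and Vondra\v cek \cite{CKSV} showed that the rate for $\Delta+b\Delta^{\alpha/2}$ in $C^{1,1}$ sets is $\delta_D(x)$, uniformly for bounded $b$. Subordinate Brownian motions and kernels of variable order were treated under scaling conditions in \cite{KSV,KKLL}, and the logarithmic Laplacian in \cite{HLS}. For symmetric operators of a fixed order $\alpha$, the rate $\delta_D(x)^{\alpha/2}$ is known in considerable generality; see \cite{RS,Gru} for stable operators and \cite{RW} for non-homogeneous kernels. For non-symmetric strictly stable operators the exponent depends on the normal direction \cite{DRSV,J}.

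These results suggest that a single formula should cover all rotationally invariant L\'evy processes. On a half-line it does. Kwa\'snicki, Ma\l ecki and Ryznar \cite{KMR} showed that the decay is governed by the renewal function $V$ of the ladder height process, which is comparable to $\psi(1/\cdot)^{-1/2}$ for the processes in question. For curved boundaries, the closest work to ours is that of Bogdan, Grzywny and Ryznar \cite{BGR}. They obtained two-sided estimates in balls and $C^{1,1}$ sets under a Harnack type hypothesis {\bf(H)} on $V'$, and in part under unimodality. They verified {\bf(H)} for several large classes, but left open whether it always holds. To the best of our knowledge, it has remained unknown whether their estimates are true for every rotationally invariant process, even in a ball.

The goal of this paper is to prove that they are, with constants independent of the process, and in all $C^{1,\rm Dini}$ sets. We do not decide {\bf(H)} itself; our proof does not use it. The proof also does not use symmetry, so we state the main result for general processes.

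Let $X=(X_t,\P_x)$ be a non-constant L\'evy process in $\R^d$, $d\ge2$. Write $\P=\P_0$ and $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, and put
$$
h(r):=\sup_{|\xi|\le1/r}|\psi(\xi)|,\qquad r>0 .
$$
Let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$, and let $\zeta_q$ be an independent exponential time of rate $q$. For $q\ge0$ define a measure on $\R^d\setminus\{0\}$ by
$$
\Pi_q(dy):=\int_0^\infty e^{-qt}\,\P(X_t\in dy)\,\frac{dt}t .
$$
For a unit vector $\theta$ and $a,q>0$, set
$$
\Phi_q(\theta,a):=\exp\big(-\Pi_q(y\cdot\theta\le-a)\big).
$$
Our only hypothesis on $X$ is that $\Pi_0$ does not concentrate near hyperplanes through the origin.

\medskip\noindent
{\bf(N)} {\it There are $K\ge1$, $\gamma\in(0,1]$ and $R>0$ such that for every unit vector $\theta$,}
$$
\Pi_0\big(|y|\ge s,\ |y\cdot\theta|\le a\big)\le K(a/s)^\gamma\qquad\hbox{\it whenever }0<a\le2s\le2R .
$$

Some condition of this kind is needed. A Brownian motion confined to a line never leaves a half-space parallel to that line, but it leaves a tangent ball quickly.

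\begin{defn}\label{D:dom}\rm
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing. A nonempty open set $D\ne\R^d$ is {\it $C^{1,\omega}$ at scale $R$} if the following holds for each $Q\in\partial D$. There are orthonormal coordinates $CS_Q$: $y=(\wt y,y_d)$, with origin at $Q$, and a $C^1$ function $\phi$ on $\R^{d-1}$ with $\phi(0)=0$, $\nabla\phi(0)=0$ and $|\nabla\phi(u)-\nabla\phi(v)|\le\omega(|u-v|/R)$, such that
$$
D\cap B(Q,R)=\{y\in B(0,R):y_d>\phi(\wt y)\}.
$$
\end{defn}

Both {\bf(N)} and this property persist when $R$ is decreased. For $x\in D$, let $n_x$ be the inner unit normal at any boundary point $Q$ nearest to $x$, so that $x=Q+\delta_D(x)n_x$. We write $f\asymp g$ if $f/g$ lies between two positive constants. Our main result is the following.

\begin{thm}\label{T:main}
Suppose that {\bf(N)} holds, that $D$ is $C^{1,\omega}$ at scale $R$, and that
\begin{equation}\label{e:dini}
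\int_0^1\omega(t)^\gamma\,\frac{dt}t<\infty .
\end{equation}
Then for all $q\ge h(R)$ and $x\in D$,
\begin{equation}\label{e:main}
\P_x(\tau_D>\zeta_q)\ \asymp\ \Phi_q(n_x,\delta_D(x))\ \asymp\
\exp\Big(-\int_0^\infty e^{-qt}\,\P_x(X_t\notin D)\,\frac{dt}t\Big),
\end{equation}
with constants depending only on $d,K,\gamma$ and $\omega$.
\end{thm}

The theorem applies to half-spaces, so it says that surviving in $D$ is as likely as surviving in the tangent half-space, up to a constant. For a half-space, \eqref{e:main} is an approximate form of Spitzer's formula.

\begin{cor}\label{C:exit}
Under the assumptions of Theorem \ref{T:main}, let $Q\in\partial D$, $r\le R$, $U=D\cap B(Q,r)$ and $x\in D\cap B(Q,r/2)$. Then
$$
h(r)\,\E_x\tau_U\asymp\Phi_{h(r)}(n_x,\delta_D(x)),\qquad
\P_x(X_{\tau_U}\in D)\le C\,\Phi_{h(r)}(n_x,\delta_D(x)),
$$
with constants depending only on $d,K,\gamma,\omega$. If $D$ is bounded, then
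$$
h(R)\,\E_x\tau_D\asymp\Phi_{h(R)}(n_x,\delta_D(x))\qquad\hbox{for all }x\in D,
$$
with constants depending also on ${\rm diam}(D)/R$.
\end{cor}

The next theorem answers the question above. For a rotationally invariant process, $\psi(u)$ denotes the value of $\psi$ on the sphere of radius $u$.

\begin{thm}\label{T:iso}
Let $X$ be any non-constant rotationally invariant L\'evy process in $\R^d$, $d\ge2$. Let $D$ be $C^{1,\omega}$ at scale $R$, where $\int_0^1\omega(t)t^{-1}dt<\infty$. There is $c=c(d,\omega)>0$ such that
\begin{equation}\label{e:iso1}
\P_x(\tau_D>t)\asymp1\wedge\frac1{\sqrt{t\,\psi(1/\delta_D(x))}}\qquad\hbox{for }x\in D,\ 0<t\le\frac c{\psi(1/R)},
\end{equation}
with constants depending only on $d$ and $\omega$. If $D$ is bounded, then
\begin{equation}\label{e:iso2}
\E_x\tau_D\asymp\frac1{\sqrt{\psi(1/\delta_D(x))\,\psi(1/R)}}\qquad\hbox{for }x\in D,
\end{equation}
with constants depending only on $d$, $\omega$ and ${\rm diam}(D)/R$.
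\end{thm}

For balls the constants thus depend on the dimension alone. The L\'evy measure may be singular, for instance carried by a sparse sequence of spheres. It may be finite, which covers rotationally invariant random walks without moment assumptions. For $a\Delta+b\Delta^{\alpha/2}$ the estimates are uniform in $a$, $b$ and $\alpha$. Since Brownian motion is included, the Dini condition cannot be dropped.

Our second application is to operators with neither symmetry nor homogeneity. Here the rate need not be a power.

\begin{thm}\label{T:ns}
Suppose that $\alpha\in(0,2]$, $L\ge1$, $|\psi(\xi)|\le L(1+|\xi|)^\alpha$ for all $\xi$, and $\Re\psi(\xi)\ge L^{-1}|\xi|^\alpha$ for $|\xi|\ge1$. Let $D$ be bounded and $C^{1,\omega}$ at some scale, with \eqref{e:dini} for $\gamma=\alpha/3$; any bounded $C^{1,\eps}$ open set qualifies. Then for $x\in D$ with $\delta_D(x)\le1$,
$$
\E_x\tau_D\asymp\exp\Big(-\int_{\delta_D(x)^\alpha}^1\P(X_t\cdot n_x<0)\,\frac{dt}t\Big),
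$$
with constants depending only on $\alpha$, $L$ and $D$.
\end{thm}

For symmetric processes this rate is $\delta_D(x)^{\alpha/2}$, and for strictly stable ones it is the rate found in \cite{DRSV,J}. We claim no novelty in those two cases, and we have not optimized the exponent $\alpha/3$. We do not address the existence of the boundary limit of a solution divided by its rate. Nor do we claim a boundary Harnack principle under {\bf(N)} alone. Where that principle is known in the form of a comparison with the mean exit time, as in \cite{BKK}, Corollary \ref{C:exit} supplies its explicit rate.

The idea of correcting the flat solution comes from \cite{CKSV}, which builds on \cite{BBC,G}. If $\rho$ is the height above the boundary, the test functions there are $\rho+\rho^p$ and $\rho+g-\rho^p$, where $g$ penalizes lateral displacement. The leading term solves the flat problem. The correction pays for the error of replacing $\partial D$ by its tangent plane, and it is small on the normal line. The computation is done for a modified process and then transferred to the original one.

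Our test functions have a similar form. However, we cannot apply the generator to a function of $\rho$, because we have no pointwise control of the kernel or of $V'$. Instead we cover the region between $\partial D$ and its tangent plane by thin slabs, one at each dyadic scale. For each slab we build a correction that is a half-space potential or Poisson integral, so that its sign properties are automatic. Its size is read off from the Wiener--Hopf factorization: after averaging along the normal, a slab of width $a$ at distance $r$ costs a fraction $(a/r)^\gamma$ of the leading term. Our modified process is $X$ sampled at Poisson times.

The Wiener--Hopf method has a long history in boundary problems for pseudodifferential operators with smooth symbols; see \cite{Gr}. Summation over slabs is familiar from criteria for minimal thinness \cite{Bu}.

Section 2 contains the half-space estimates and Section 3 the corrections. The results stated above are proved in Section 4. Constants $C_1,C_2,\dots$ keep their values throughout, while $c,c_1,c_2,\dots$ are local to each proof. The last coordinate vector is $e_d$.

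\section{Half-space estimates for the sampled process}

The function $\sqrt{|\psi|}$ is subadditive (see \cite{BF}). Hence $h>0$ and
\begin{equation}\label{e:hd}
|\psi(\xi)|\le(1+r|\xi|)^2h(r),\qquad h(s)\le(1+r/s)^2h(r)\qquad(r,s>0).
\end{equation}
We begin with standard localization estimates, in the spirit of \cite{Pr}.

\begin{lemma}\label{L:loc}
There is $C_1=C_1(d)$ with the following property. Let $r,q>0$, let $U$ be open, let $x\in U\cap B(z,r/2)$ and put $T=\tau_{U\cap B(z,r)}$. Then
\begin{align}
\P(|X_t|\ge r)&\le C_1th(r),\label{e:l1}\\
\P_x(\tau_U>\zeta_q)&\le\big(1+C_1h(r)/q\big)\,\P_x(T>\zeta_q),\label{e:l2}\\
\P_x(X_T\in U)&\le C_1h(r)\,\E_xT .\label{e:l3}
\end{align}
The bound \eqref{e:l2} holds, with the same $h$, for any L\'evy process whose exponent is at most $|\psi|$ in modulus. Moreover, $\E\tau_{B(0,r)}\le4/h(r)$.
\end{lemma}

\pf Let $\tau=\tau_{B(0,r)}$ and $|\xi|\le1/r$. Dynkin's formula gives
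$$
1-\E e^{i\xi\cdot X_{\tau\wedge t}}=\psi(\xi)\,\E\int_0^{\tau\wedge t}e^{i\xi\cdot X_s}ds .
$$
The integrand has real part at least $1/2$, and the last assertion follows. In particular $T<\infty$ a.s.

Take $z=0$. Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/2)$, and let $g=1-\chi(\cdot/r)$. By Fourier inversion and \eqref{e:hd}, $|{\cal L}g|\le C_1h(r)$. Dynkin's formula at the times $t$ and $T$ gives \eqref{e:l1} and \eqref{e:l3}. At the time $T\wedge\zeta_q$ it gives
$$
\P_x(T\le\zeta_q<\tau_U)\le\E_xg(X_{T\wedge\zeta_q})\le C_1h(r)\,\E_x[T\wedge\zeta_q]=\frac{C_1h(r)}q\,\P_x(T>\zeta_q).
$$
This is \eqref{e:l2}. Its proof used only the upper bound on the exponent. \qed

Integrating \eqref{e:l1}, we get
\begin{equation}\label{e:tail}
\Pi_q(|y|\ge r)\le C_1h(r)/q .
\end{equation}
In the rest of this section and in Section 3, we assume {\bf(N)} with $R=1$ and fix $q\ge h(1)$. All constants there depend only on $d,K,\gamma$.

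\begin{lemma}\label{L:slab}
For all unit vectors $\theta$, all $a>0$ and all $s\in(0,1]$,
\begin{equation}\label{e:slab}
\Pi_q\big(|y|\ge s,\ |y\cdot\theta|\le a\big)\le C_2\min\{(a/s)^\gamma,(a/s)^{\gamma/2}\}.
\end{equation}
Also $\Pi_q(b\le|y\cdot\theta|<2b)\le2C_2$ for all $b>0$.
\end{lemma}

\pf For $a\le2s$, \eqref{e:slab} follows from {\bf(N)}. Let $a>2s$. By {\bf(N)}, each annulus $\{u\le|y|<2u\}$ with $u\le1$ has mass at most $2K$. So the part of our set with $|y|<a\wedge1$ has mass at most $c\log(a/s)$. The remaining part has mass at most $K$ if $a\le1$, and at most $C_1$ if $a>1$, by \eqref{e:tail}. This proves \eqref{e:slab}. The last assertion follows from \eqref{e:slab} for $b\le1$ and from \eqref{e:tail} for $b>1$. \qed

Fix an integer $m\ge1$. Observe $X$ at time $0$ and at those points of an independent Poisson process of rate $m$ that precede $\zeta_q$. The result is a random walk which at each step continues with probability $\kappa:=m/(m+q)$, and whose step law $\mu$ is the law of $X_{\zeta_{m+q}}$ under $\P$.

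Let $Y$ be the compound Poisson process with rate $m$ and jump law $\mu$, and denote its exit times by $\sigma_U$. The successive positions of $Y$ before $\zeta_q$ have the law of this walk. The exponent of $Y$ is $m\psi/(m+q+\psi)$, whose modulus is at most $|\psi|$. Hence \eqref{e:l2} holds for $Y$. Since $\mu^{*j}$ is the law of $X$ at a gamma time, we have on $\R^d\setminus\{0\}$
\begin{equation}\label{e:Pi}
\Pi:=\sum_{j\ge1}\frac{\kappa^j}j\,\mu^{*j}=\int_0^\infty(1-e^{-mt})\,e^{-qt}\,\P(X_t\in\cdot)\,\frac{dt}t .
\end{equation}
Thus $\Pi$ increases to $\Pi_q$ as $m\to\infty$. In particular \eqref{e:tail} and Lemma \ref{L:slab} hold for $\Pi$. No constant below depends on $m$.

Fix orthonormal coordinates and let $H=\{y_d>0\}$. Let $I$ be the displacement of $Y$ at the first time when its last coordinate attains its minimum over $[0,\zeta_q]$, and put $S:=Y_{\zeta_q}-Y_0-I$. The next lemma is the Spitzer--Baxter identity (see \cite[Chapter XVIII]{F}). We recall its proof, since we need it for vectors.

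\begin{lemma}\label{L:WH}
The vectors $I$ and $S$ are independent and compound Poisson. Their L\'evy measures are the restrictions of $\Pi$ to $\{y_d<0\}$ and to $\{y_d\ge0\}$, respectively.
\end{lemma}

\pf Let $(W_j)$ be the random walk from $0$ with step law $\mu$, and let $W_j^d$ be its last coordinate. Set
\begin{align*}
G_-&=\sum_{j\ge0}\kappa^j\,\P(W_j\in\cdot,\ W^d_j<W^d_i\hbox{ for all }i<j),\\
G_+&=\sum_{j\ge0}\kappa^j\,\P(W_j\in\cdot,\ W_i^d\ge0\hbox{ for all }i\le j).
\end{align*}
Splitting the path at its first minimum shows that $(I,S)$ has law $(1-\kappa)\,G_-\otimes G_+$. This gives independence. It also gives
$$
G_-*G_+=\sum_{j\ge0}\kappa^j\mu^{*j}=\exp\Big(\sum_{j\ge1}\kappa^j\mu^{*j}/j\Big)
$$
in the convolution algebra. Now keep $\mu$ fixed and let $\kappa$ vary. For small $\kappa$, the series $\log G_-$ and $\log G_+$ converge and are carried by $\{y_d<0\}$ and $\{y_d\ge0\}$. They are therefore the restrictions of $\sum_j\kappa^j\mu^{*j}/j$ to these sets. So $G_\pm$ are the exponentials of these restrictions. This is an identity between power series in $\kappa$, and hence holds for all $\kappa<1$. Normalizing $G_\pm$ proves the lemma. \qed

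For $a>0$ define
$$
F(a):=\P(-I_d<a)=\P_{ae_d}(\sigma_H>\zeta_q),\qquad\wh F(a):=\P(S_d<a).
$$
We write $F_\theta$ for the function $F$ obtained when $\theta$ is the last coordinate vector.

\begin{lemma}\label{L:Z}
Let $Z$ be $-I$ or $S$, let $\Lambda$ be its L\'evy measure, and let $G(a)=\P(Z_d<a)$. Let $a>0$ and $r\in(0,1]$.

{\rm(i)} $G(a)\asymp\exp(-\Lambda(y_d\ge a))$ and $G(2a)\le C_3G(a)$.

{\rm(ii)} The function $\Theta(\xi):=\E\exp(i\xi\cdot\wt Z-Z_d/a)$, $\xi\in\R^{d-1}$, satisfies $\Theta(0)\asymp G(a)$ and
$$
\Theta(0)\le|\Theta(\xi)|\exp\big(C_3(a/r)^\gamma\big)\qquad\hbox{for }|\xi|\le1/r .
$$

{\rm(iii)} $\P(Z_d<a,\ |\wt Z|\ge r)\le C_3\,(a/r)^\gamma\,G(a)$.
\end{lemma}

\pf The vector $Z$ is the sum of the points of a Poisson point process with intensity $\Lambda$. All these points have $y_d\ge0$.

(i) If $Z_d<a$, there is no point with $y_d\ge a$. This gives the upper bound. By Lemma \ref{L:slab}, $\int_{\{y_d<\eps a\}}y_d\,d\Lambda\le4C_2\eps a$. Choose $\eps\in(0,1)$ with $4C_2\eps\le1/2$. By Markov's inequality, the points with $y_d<\eps a$ contribute less than $a$ to $Z_d$ with probability at least $1/2$. Independently, there are no other points with probability $\exp(-\Lambda(y_d\ge\eps a))$. By Lemma \ref{L:slab} again, this is at least $c\exp(-\Lambda(y_d\ge a))$. The doubling property follows from the same lemma.

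(ii) By (i), $\Theta(0)=\int_0^\infty e^{-u}G(au)\,du\asymp G(a)$. Let $\Lambda_a(dy)=e^{-y_d/a}\Lambda(dy)$. Then
$$
\Theta(\xi)=\Theta(0)e^{-z},\qquad z=\int(1-e^{i\xi\cdot\wt y})\,\Lambda_a(dy).
$$
For $s\le1$, \eqref{e:slab} gives
$$
\Lambda_a(|y|\ge s)=\int_0^\infty e^{-u}\Lambda(|y|\ge s,\ y_d\le au)\,du\le c\min\{(a/s)^\gamma,(a/s)^{\gamma/2}\}.
$$
Hence, for $|\xi|\le1/r$,
\begin{align*}
0\le\Re z&\le2\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)d\Lambda_a=\frac4{r^2}\int_0^rs\,\Lambda_a(|y|\ge s)\,ds\le c\,(a/r)^\gamma,\\
|\Im z|&\le\int\Big(1\wedge\frac{|y|}r\Big)d\Lambda_a=\frac1r\int_0^r\Lambda_a(|y|\ge s)\,ds\le c\,(a/r)^{\gamma/2}.
\end{align*}
The first line proves (ii).

(iii) Since $1-\Re e^{-z}\le\Re z+\frac12(\Im z)^2$, we have
$$
\E\big[e^{-Z_d/a}(1-\cos(\xi\cdot\wt Z))\big]\le c\,(a/r)^\gamma G(a)\qquad\hbox{for }|\xi|\le1/r .
$$
Now average over $\xi$ and use the elementary fact that
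\begin{equation}\label{e:avg}
\hbox{the mean of $1-\cos(\xi\cdot v)$ over $\{|\xi|\le1/r\}$ is at least $c(d)>0$ if $|v|\ge r$.}
\end{equation}
This completes the proof. \qed

In particular,
\begin{equation}\label{e:F}
F_\theta(a)\asymp\exp\big(-\Pi(y\cdot\theta\le-a)\big).
\end{equation}
Without symmetry, $F_\theta$ may vary strongly with $\theta$. The following bound on this variation will suffice.

\begin{lemma}\label{L:dir}
Let $\eps,r\in(0,1]$ and $a=\eps r$. If $\theta,\theta'$ are unit vectors with $|\theta-\theta'|\le\eps$, then
$$
F_{\theta'}(a)\le\exp\big(C_4(1+\eps^\gamma\log(1/r))\big)\,F_\theta(a).
$$
\end{lemma}

\pf By \eqref{e:F}, it is enough to bound the $\Pi$-mass of the set of $y$ for which exactly one of $y\cdot\theta\le-a$ and $y\cdot\theta'\le-a$ holds. Such $y$ satisfy $|y|\ge a$ and $|y\cdot\theta|\le a+\eps|y|$.

Those with $|y|<r$ satisfy $|y\cdot\theta|\le2a$, and have bounded mass by \eqref{e:slab}. Those with $s\le|y|<2s$, where $s=2^jr\le1$ and $j\ge0$, satisfy $|y\cdot\theta|\le3\eps s$ and have mass at most $c\eps^\gamma$. There are at most $1+\log_2(1/r)$ such $s$. Those with $|y|\ge1$ have mass at most $C_1$. \qed

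\section{Test functions and estimates on exit distributions}

Fix $\eps_0\in(0,1/4]$ with $C_3(4\eps_0)^\gamma\le1/2$. In this section $0<r\le1$ and $0<a\le\eps_0r$. By Lemma \ref{L:Z}(iii), for $Z=-I$ and for $Z=S$,
\begin{equation}\label{e:half}
\P(Z_d<b,\ |\wt Z|<r/4)\ge\tfrac12\,\P(Z_d<b)\qquad\hbox{for }0<b\le a .
\end{equation}
We consider two slabs, one on each side of $\partial H$:
$$
A^+(a,r):=\{0<y_d\le a,\ |\wt y|\ge r\},\qquad A^-(a,r):=\{-a<y_d\le0,\ |\wt y|\ge r\}.
$$
The corresponding corrections are defined for $y\in H$ by
\begin{align*}
w^+_{a,r}(y)&:=\wh F(a)^{-1}\,\P_y\big(\sigma_H>\zeta_q,\ Y_{\zeta_q}\in\{z:z_d<2a,\ |\wt z|\ge r/2\}\big),\\
w^-_{a,r}(y)&:=F(a)\,\P_y\big(\sigma_H<\zeta_q,\ Y_{\sigma_H}\in A^-(a,r)\big).
\end{align*}
The first is superharmonic for the killed process. Indeed, for every stopping time $T$, the strong Markov property and the lack of memory of $\zeta_q$ give
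\begin{equation}\label{e:super}
\E_y\big[w^+_{a,r}(Y_T);\ T<\sigma_H\wedge\zeta_q\big]\le w^+_{a,r}(y).
\end{equation}

\begin{lemma}\label{L:plus}
We have $w^+_{a,r}(y)\ge\frac14F(y_d)$ for $y\in A^+(a,r)$. For every $\delta>0$,
$$
\frac1\delta\int_\delta^{2\delta}w^+_{a,r}(te_d)\,dt\le C_5\,(a/r)^\gamma F(\delta).
$$
\end{lemma}

\pf For a process started at $y$, the event in the definition of $w^+_{a,r}$ is
\begin{equation}\label{e:event}
\{y_d+I_d>0,\quad y_d+I_d+S_d<2a,\quad|\wt y+\wt I+\wt S|\ge r/2\}.
\end{equation}
Let $y\in A^+(a,r)$. Then \eqref{e:event} occurs whenever $-I_d<y_d$, $|\wt I|<r/4$, $S_d<a$ and $|\wt S|<r/4$. By independence and \eqref{e:half}, this has probability at least $\frac14F(y_d)\wh F(a)$.

Now let $y=te_d$ with $\delta\le t\le2\delta$. On the event \eqref{e:event} we have $S_d<2a$ and $t-2a<-I_d<t$, and one of $|\wt S|$, $|\wt I|$ is at least $r/4$. By Lemma \ref{L:Z}, the part with $|\wt S|\ge r/4$ has probability at most $cF(\delta)(a/r)^\gamma\wh F(a)$. The part with $|\wt I|\ge r/4$ has probability at most
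$$
\wh F(2a)\,\P\big(t-2a<-I_d<t,\ |\wt I|\ge r/4\big).
$$
By Fubini's theorem and Lemma \ref{L:Z}, the mean of this over $t\in[\delta,2\delta]$ is at most
$$
\wh F(2a)\Big(1\wedge\frac{2a}\delta\Big)\P\big(-I_d<2\delta,\ |\wt I|\ge r/4\big)
\le c\,\wh F(a)\Big(1\wedge\frac a\delta\Big)\Big(\frac\delta r\Big)^\gamma F(\delta).
$$
Since $1\wedge u\le u^\gamma$, the lemma follows. \qed

\begin{lemma}\label{L:minus}
For every $\delta>0$,
$$
\frac1\delta\int_\delta^{2\delta}w^-_{a,r}(te_d)\,dt\le C_6\,(a/r)^\gamma F(\delta).
$$
\end{lemma}

\pf Start $Y$ at $te_d$, where $\delta\le t\le2\delta$. Put $Z=-I$ and $W=te_d-Y_{\sigma_H}$. Up to a null set, $\{\sigma_H<\zeta_q\}=\{Z_d\ge t\}$. On this event the first minimum is attained at or after $\sigma_H$. So, by the strong Markov property,
\begin{equation}\label{e:split}
Z=W+Z'\qquad\hbox{on }\{\sigma_H<\zeta_q\},
\end{equation}
where, conditionally on this event and on $W$, the vector $Z'$ has the law of $Z$. If $Y_{\sigma_H}\in A^-(a,r)$, then $t\le W_d<t+a$ and $|\wt W|\ge r$.

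Suppose first that $a\le\delta$. By \eqref{e:half}, we have $Z'_d<a$ and $|\wt{Z'}|<r/4$ with probability at least $F(a)/2$. Hence
$$
w^-_{a,r}(te_d)\le2\,\P\big(t\le Z_d<t+2a,\ |\wt Z|\ge r/2\big).
$$
By Lemma \ref{L:Z}, the mean of the right side over $t$ is at most
$$
\frac{4a}\delta\,\P\big(Z_d<4\delta,\ |\wt Z|\ge r/2\big)\le c\,\frac a\delta\Big(\frac\delta r\Big)^\gamma F(\delta)\le c\,(a/r)^\gamma F(\delta).
$$

Suppose next that $a>\delta$. Let $f_\xi(z)=\exp(i\xi\cdot\wt z-z_d/a)$, so that $\Theta(\xi)=\E f_\xi(Z)$. Put $b(\xi)=\E[f_\xi(Z);Z_d<t]$. Then $|b(\xi)|\le b(0)\le F(t)$, and \eqref{e:split} gives
$$
\E_{te_d}[f_\xi(W);\ \sigma_H<\zeta_q]=1-b(\xi)/\Theta(\xi).
$$
Subtract the real part of this identity from the identity for $\xi=0$. By Lemma \ref{L:Z}(ii), for $|\xi|\le1/r$,
\begin{align*}
\E_{te_d}\big[e^{-W_d/a}(1-\cos(\xi\cdot\wt W));\ \sigma_H<\zeta_q\big]
&=\Re\frac{b(\xi)}{\Theta(\xi)}-\frac{b(0)}{\Theta(0)}\\
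&\le\frac{b(0)}{\Theta(0)}\Big(\frac{\Theta(0)}{|\Theta(\xi)|}-1\Big)\le c\,\Big(\frac ar\Big)^\gamma\frac{F(\delta)}{F(a)} .
\end{align*}
If $Y_{\sigma_H}\in A^-(a,r)$, then $W_d<3a$ and $|\wt W|\ge r$. So \eqref{e:avg} gives $w^-_{a,r}(te_d)\le c\,(a/r)^\gamma F(\delta)$. \qed

\section{Boundary decay}

Replacing $X$ by $X/R$, we may assume in proving Theorem \ref{T:main} that $R=1$. We first treat the process $Y$.

\begin{prop}\label{P:Y}
Under the assumptions of Theorem \ref{T:main} with $R=1$, there are $r_0\in(0,1/8)$ and $C_7$, depending only on $d,K,\gamma,\omega$, with the following property. Let $q\ge h(r_0)$ and $m\ge1$. Let $x\in D$ with $\delta:=\delta_D(x)\le r_0/4$, and let $Q$ be a nearest boundary point. Then, in the coordinates $CS_Q$,
\begin{align}
\P_{\delta e_d}(\sigma_D>\zeta_q)&\le C_7F(\delta),\label{e:up}\\
\P_{\delta e_d/2}(\sigma_{D\cap B(0,2r_0)}>\zeta_q)&\ge C_7^{-1}F(\delta).\label{e:low}
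\end{align}
\end{prop}

\pf The constants $c_i$ in this proof do not depend on $r_0$.

\medskip\noindent{\it Step 1: Covering the boundary by slabs.}
For $k\ge0$ put
$$
r_k=2^{-k}r_0,\qquad\eps_k=2\omega(4r_k),\qquad a_k=\eps_kr_k,\qquad\eta=\sum_{k\ge0}\eps_k^\gamma .
$$
Since $\omega$ is nondecreasing,
\begin{equation}\label{e:eta}
\eta\le\frac2{\log2}\int_0^{8r_0}\omega(t)^\gamma\frac{dt}t,\qquad
\eps_k^\gamma\log\frac1{4r_k}\le2\int_0^1\omega(t)^\gamma\frac{dt}t .
\end{equation}
So $\eta\to0$ as $r_0\to0$, and we may assume that $\eps_k\le1/4$ and that Section 3 applies to every pair $(a_k,r_k)$. Write $A_k^\pm=A^\pm(a_k,r_k)$ and $w_k^\pm=w^\pm_{a_k,r_k}$. By Definition \ref{D:dom},
\begin{equation}\label{e:phi}
|\phi(\wt y)|\le|\wt y|\,\omega(|\wt y|)\le a_k\qquad\hbox{if }r_k\le|\wt y|<2r_k .
\end{equation}
Let $U=D\cap B(0,r_0)$ and $U'=D\cap B(0,2r_0)$. Since $D$ is locally an epigraph,
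\begin{equation}\label{e:shift}
U+se_d\subset U'\qquad\hbox{for }0\le s\le r_0 .
\end{equation}

\medskip\noindent{\it Step 2: The lower bound.}
Let $\Omega=H\setminus\bigcup_kA_k^+$. This set is open, and $\Omega\cap B(0,r_0)\subset U$ by \eqref{e:phi}. Consider the test function
$$
u_1(y):=F(y_d)-4\sum_{k\ge0}w_k^+(y),\qquad y\in H .
$$
By Lemma \ref{L:plus}, $u_1\le0$ on $H\setminus\Omega$. Together with \eqref{e:super}, this gives for $y\in\Omega$
$$
\P_y(\sigma_\Omega<\zeta_q<\sigma_H)=\E_y\big[F(Y_{\sigma_\Omega}\cdot e_d);\ \sigma_\Omega<\sigma_H\wedge\zeta_q\big]\le4\sum_kw_k^+(y).
$$
That is, $\P_y(\sigma_\Omega>\zeta_q)\ge u_1(y)$.

Take $r_0$ so small that $4C_5\eta\le1/2$. By Lemma \ref{L:plus}, the mean of $u_1(te_d)$ over $t\in[\delta/4,\delta/2]$ is at least $F(\delta/4)/2$. Hence for some $t$ in this interval,
$$
\P_{te_d}(\sigma_\Omega>\zeta_q)\ge c_1F(\delta).
$$
Since $q\ge h(r_0)$, \eqref{e:l2} shows that $\P_{te_d}(\sigma_U>\zeta_q)\ge c_1F(\delta)/(1+C_1)$. Translating by $(\delta/2-t)e_d$ and using \eqref{e:shift}, we obtain \eqref{e:low}.

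\medskip\noindent{\it Step 3: The upper bound.}
Let $p(y)=\P_y(\sigma_D>\zeta_q)$, and let
$$
M:=\sup\frac{p(y)}{F_{n_y}(\delta_D(y))} .
$$
The supremum is over all $y\in D$ with $\delta_D(y)\le r_0/4$ and all choices of $n_y$. It is finite, because $F_\theta\ge1-\kappa$.

Let $y\in U'\setminus H$. Then $\wt y\ne0$, so $r_k\le|\wt y|<2r_k$ for some $k\ge0$. By \eqref{e:phi}, $y\in A_k^-$ and
$$
\delta_D(y)\le y_d-\phi(\wt y)\le a_k\le r_0/4 .
$$
A boundary point nearest to $y$ therefore lies in $B(0,3r_k)$, which gives $|n_y-e_d|\le\omega(3r_k)\le\eps_k$. By Lemma \ref{L:dir} and the second bound in \eqref{e:eta},
$$
p(y)\le MF_{n_y}(a_k)\le c_2MF(a_k).
$$
The strong Markov property at $\sigma_H$ now yields, for $z\in U'\cap H$,
\begin{align*}
\P_z(\sigma_{U'}>\zeta_q)&\le F(z_d)+\E_z\big[p(Y_{\sigma_H});\ \sigma_H<\zeta_q,\ Y_{\sigma_H}\in U'\big]\\
&\le F(z_d)+c_2M\sum_{k\ge0}w_k^-(z)=:u_2(z).
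\end{align*}
By \eqref{e:l2} and \eqref{e:shift}, for every $t\in[\delta,2\delta]$,
$$
p(\delta e_d)\le(1+C_1)\,\P_{\delta e_d}(\sigma_U>\zeta_q)\le(1+C_1)\,\P_{te_d}(\sigma_{U'}>\zeta_q)\le(1+C_1)\,u_2(te_d).
$$
Averaging over $t$ and using Lemma \ref{L:minus}, we get $p(x)\le c_3(1+\eta M)F(\delta)$. Since $x$ and $Q$ were arbitrary, $M\le c_3(1+\eta M)$. Take $r_0$ so small that $c_3\eta\le1/2$. Then $M\le2c_3$, which is \eqref{e:up}. \qed

\noindent{\bf Proof of Theorem \ref{T:main}.}
Take $R=1$, let $\delta=\delta_D(x)$, and use the coordinates of a nearest boundary point, so that $x=\delta e_d$.

Assume first that $q\ge h(r_0)$ and $\delta\le r_0/4$. If $X$ stays in $D$ until $\zeta_q$, then so does the sampled walk. By \eqref{e:up} and \eqref{e:F},
$$
\P_x(\tau_D>\zeta_q)\le c\exp\big(-\Pi(y_d\le-\delta)\big).
$$
By \eqref{e:Pi}, the right side tends to $c\,\Phi_q(e_d,\delta)$ as $m\to\infty$.

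For the lower bound, let $U'=D\cap B(0,2r_0)$. Choose the Poisson processes to be increasing in $m$; their union is then a.s.\ dense. By \eqref{e:low}, \eqref{e:F} and $\Pi\le\Pi_q$, the $m$-th sampled walk from $x/2$ stays in $U'$ with probability at least $c\,\Phi_q(e_d,\delta)$. These events decrease in $m$. By right continuity, on their intersection $X_t\in\overline{U'}$ for all $t<\zeta_q$. Since $\overline{U'}+x/2\subset D$, we get $\P_x(\tau_D>\zeta_q)\ge c\,\Phi_q(e_d,\delta)$.

If $q\ge h(r_0)$ and $\delta>r_0/4$, then $\Phi_q(e_d,\delta)\asymp1$ by \eqref{e:tail} and \eqref{e:hd}. Also $\P_x(\tau_D>\zeta_q)\asymp1$, by \eqref{e:l2} with $U=\R^d$, $z=x$ and $r=r_0/4$.

Finally, let $h(1)\le q<q':=h(r_0)$. By \eqref{e:hd}, $q'/q\le(1+1/r_0)^2$. The function $q\mapsto\P_x(\tau_D>\zeta_q)=\E_x[1-e^{-q\tau_D}]$ is increasing, concave and nonnegative. So it changes by a factor of at most $q'/q$ between $q$ and $q'$. So does $\Phi_q$, because $\Pi_q-\Pi_{q'}$ has total mass at most $\log(q'/q)$. This proves the first comparison in \eqref{e:main}.

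For the second, it is enough to bound the $\Pi_q$-mass of the set $E$ of all $y$ such that $x+y$ lies in exactly one of $D$ and $H$. Both sets contain $B(x,\delta)$, so $|y|\ge\delta$ on $E$. The part of $E$ with $|y|\ge1/2$ has bounded mass by \eqref{e:tail} and \eqref{e:hd}.

If $y\in E$ and $|y|<1/2$, then $x+y\in B(0,1)$, and so $|y_d|\le\delta+|y|\omega(|y|)$. Thus $|y_d|\le2\delta$ or $|y_d|\le2|y|\omega(|y|)$. By \eqref{e:slab}, the points of the first kind have bounded mass. Those of the second kind have mass at most $c\sum_{j\ge1}\omega(2^{-j})^\gamma$, which is finite by \eqref{e:dini}. \qed

\noindent{\bf Proof of Corollary \ref{C:exit}.}
Let $U$ be any open set of diameter at most $\ell$. By Lemma \ref{L:loc}, $\sup_y\E_y\tau_U\le4/h(\ell)$. The Markov property at $\zeta_q$ then gives
$$
\frac1q\,\P_x(\tau_U>\zeta_q)\le\E_x\tau_U\le\Big(\frac1q+\frac4{h(\ell)}\Big)\P_x(\tau_U>\zeta_q).
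$$
For $U=D\cap B(Q,r)$, take $q=h(r)$ and $\ell=2r$, and use \eqref{e:hd}, \eqref{e:l2} and Theorem \ref{T:main}. The bound on $\P_x(X_{\tau_U}\in D)$ then follows from \eqref{e:l3}. For $U=D$, take $q=h(R)$ and $\ell={\rm diam}(D)$. \qed

It remains to verify {\bf(N)} in our two applications. We use a classical bound on concentration functions (see \cite{E} and \cite[Chapter III]{Pe}). If $\eta$ is a real infinitely divisible variable with Gaussian variance $s^2$ and L\'evy measure $\nu$, then
$$
\P(|\eta|\le a)\le c\Big(\frac{s^2}{a^2}+\int\Big(1\wedge\frac{z^2}{a^2}\Big)\nu(dz)\Big)^{-1/2},
$$
with an absolute constant $c$. Put $h_\theta(a):=\sup_{|u|\le1/a}\Re\psi(u\theta)$. Since $1-\cos v\le2(1\wedge v^2)$, we obtain
\begin{equation}\label{e:conc}
\P(|X_t\cdot\theta|\le a)\le c\,(t\,h_\theta(a))^{-1/2}.
\end{equation}
Combining \eqref{e:conc} with \eqref{e:l1}, we get
\begin{equation}\label{e:third}
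\Pi_0\big(|y|\ge s,\ |y\cdot\theta|\le a\big)\le c\int_0^\infty\min\big\{th(s),(th_\theta(a))^{-1/2}\big\}\frac{dt}t=3c\Big(\frac{h(s)}{h_\theta(a)}\Big)^{1/3}.
\end{equation}

\noindent{\bf Proof of Theorem \ref{T:iso}.}
Here $h_\theta=h$. By \eqref{e:third} with $a=2s$ and by \eqref{e:hd}, every annulus $\{s\le|y|<2s\}$ has $\Pi_0$-mass at most $c(d)$. The measure $\Pi_0$ is rotationally invariant, and the slab $\{|y\cdot\theta|\le a\}$ occupies at most a fraction $c(d)a/u$ of the sphere of radius $u$. Summing over the annuli with inner radii $2^js$, $j\ge0$, we see that {\bf(N)} holds with $\gamma=1$, $K=K(d)$ and every $R$.

By symmetry, $\Pi_q(y\cdot\theta\le-a)=\frac12\int_0^\infty e^{-qt}\,\P(|X_t\cdot\theta|\ge a)\,t^{-1}dt$. We use \eqref{e:l1} for $t<1/h(a)$ and \eqref{e:conc} for $t>1/h(a)$. This gives
$$
\Pi_q(y\cdot\theta\le-a)=\frac12\int_{1/h(a)}^\infty e^{-qt}\frac{dt}t+O(1)=\frac12\log\Big(1+\frac{h(a)}q\Big)+O(1).
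$$
Hence
\begin{equation}\label{e:Phi}
\Phi_q(\theta,a)\asymp(1+h(a)/q)^{-1/2}.
\end{equation}
Since $d\ge2$, the mean of $1-\cos(v\theta_1)$ over the unit sphere is comparable to $1\wedge v^2$. By the L\'evy--Khintchine formula, $\psi(u)$ is then comparable to a nondecreasing function of $u$, and so $h(r)\asymp\psi(1/r)$. All these constants depend only on $d$. Now \eqref{e:iso2} follows from Corollary \ref{C:exit} and \eqref{e:Phi}, because $h(\delta_D(x))\ge h({\rm diam}(D))\ge c\,h(R)$.

To prove \eqref{e:iso1}, put $v(t)=(1+t\,h(\delta_D(x)))^{-1/2}$. For $t\le1/h(R)$, Theorem \ref{T:main} and \eqref{e:Phi} give
$$
\P_x(\tau_D>t)\le2\,\P_x(\tau_D>\zeta_{1/t})\le c_1v(t).
$$
Integrating, $\E_x[\tau_D\wedge t]\le2c_1tv(t)$. Let $\eps\in(0,1)$, $t\le\eps/h(R)$ and $q=\eps/t$. Then
$$
c_2\sqrt\eps\,v(t)\le\P_x(\tau_D>\zeta_q)\le q\,\E_x[\tau_D\wedge t]+\P_x(\tau_D>t)\le2c_1\eps\,v(t)+\P_x(\tau_D>t).
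$$
Choosing $\eps=\eps(d,\omega)$ small gives the lower bound. \qed

\noindent{\bf Proof of Theorem \ref{T:ns}.}
We may assume that $R\le1/2$. For $s,a\le1$ we have $h(s)\le4Ls^{-\alpha}$ and $h_\theta(a)\ge L^{-1}a^{-\alpha}$. By \eqref{e:third}, {\bf(N)} holds with $\gamma=\alpha/3$.

Let $q=h(R)$, so that $q\asymp1$, and write $\delta=\delta_D(x)$ and $\theta=n_x$. By Corollary \ref{C:exit}, it is enough to show that
$$
\int_0^\infty e^{-qt}\,\P(X_t\cdot\theta\le-\delta)\,\frac{dt}t=\int_{\delta^\alpha}^1\P(X_t\cdot\theta<0)\,\frac{dt}t+O(1).
$$
On the left side, the range $t<\delta^\alpha$ contributes $O(1)$ by \eqref{e:l1}, and the range $t>1$ contributes $O(1)$ because $q\asymp1$. For $\delta^\alpha\le t\le1$, \eqref{e:conc} gives
$$
\big|e^{-qt}\,\P(X_t\cdot\theta\le-\delta)-\P(X_t\cdot\theta<0)\big|\le qt+c\,(\delta^\alpha/t)^{1/2}.
$$
The integral of the right side against $dt/t$ over this range is bounded. \qed

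\end{document}
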